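\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\tor}{\mathbb{T}^N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
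\newcommand{\EE}{\mathcal{E}}


\begin{document}

\title{Global smooth solutions to the stochastic compressible Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the barotropic Euler system on the torus, without friction, with a linear multiplicative It\^o force in the momentum equation and no noise in the equation of continuity. We show that this force can prevent the formation of shocks. Every smooth initial state with positive density gives rise to a global smooth solution with positive probability. The probability tends to one for small data, and for arbitrarily large ill-prepared data if the noise is strong and the Mach number is low. The data are measured in $H^s$ for any $s>\frac N2+1$. The proof combines the symmetric hyperbolic form of the equations with two observations: every acoustic mode decays almost surely, and the highest order energy, which is exactly critical for this noise, grows at an arbitrarily small exponential rate.
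\end{abstract}

\section{Introduction}

Smooth motions of an inviscid gas usually have a finite life span. Arbitrarily small disturbances of a state at rest steepen into shocks, see Lax \cite{Lax}, Sideris \cite{Sid}, Christodoulou and Miao \cite{ChMi}, and large ones may implode, see Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. Friction removes the singularities of small solutions, see Sideris, Thomases and Wang \cite{STW}. It is natural to ask whether a random force can have a similar effect, even though it feeds energy into the gas on average.

For incompressible fluids the answer is positive. Glatt-Holtz and Vicol \cite{GHV} proved that the three-dimensional Euler system driven by the force $\alpha\vu\,\D W$ has global smooth solutions with high probability if the data are small or $\alpha$ is large. Kim \cite{Kim} obtained a small data result of this type for symmetric hyperbolic systems with a nondegenerate multiplicative noise. Blow-up is excluded almost surely if the intensity grows sufficiently fast with a norm of the solution, see Bagnara, Maurelli and Xu \cite{BMX}, Crisan and Lang \cite{CL}. For transport noise in viscous incompressible fluids we refer to Flandoli and Luo \cite{FL} and Agresti \cite{Agr}. In all these results the noise acts on the whole state of the system. This is not the case for a gas driven by a force, since the equation of continuity remains deterministic.

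The theory of smooth solutions for randomly forced compressible fluids starts with Breit, Feireisl and Hofmanov\'a \cite{BFH}, who constructed local strong solutions to the Navier--Stokes system. Local solutions to the Euler system were obtained by Breit and Mensah \cite{BM} and, for a large class of pseudo-differential noises, by Karlsen, Tang and Wang \cite{KTW}. The global results we know of concern generalized solutions, see for instance Boadi, Breit and Moyo \cite{BBM}, or rely on a deterministic damping, see Dai et al.\ \cite{DKT}. To our knowledge, it has remained open whether the theorem of Glatt-Holtz and Vicol has a compressible counterpart, and even whether their noise admits global smooth flows carrying sound waves. We answer both questions in this paper.

We study the system
\begin{align}
\D\vr+\Div(\vr\vu)\dt&=0,\label{P1}\\
\D(\vr\vu)+\Big[\Div(\vr\vu\otimes\vu)+\frac{1}{\Ma^2}\nabla p(\vr)\Big]\dt&=\alpha\,\vr\vu\,\D W\label{P2}
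\end{align}
for the density $\vr$ and the velocity $\vu$ on $\tor=(\R/2\pi\mathbb Z)^N$, $N\ge1$. Here $\Ma>0$ is the Mach number, $\alpha\neq0$, and $W$ is a real Wiener process. The force is the simplest instance of the model noise in \cite{BFH}. The pressure and the initial data satisfy
\begin{equation}\label{P3}
p\in C^\infty(0,\infty),\quad p'>0,\quad p'(1)=1,
\end{equation}
\begin{equation}\label{P4}
(\vr,\vu)(0)=(\vr_0,\vu_0)\in C^\infty(\tor;\R^{1+N}),\quad \vr_0>0,\quad\int_{\tor}\vr_0\dx=1,
\end{equation}
where $\dx$ has total mass one. The two normalizations only fix the units.

Our main result, Theorem \ref{thm:main}, states that the solution is global and returns to rest with positive probability, whatever the data. If $\Ma\,\alpha^2$ stays bounded, the probability is close to one as soon as the $H^s$-norm of $((\vr_0-1)/\Ma,\vu_0)$ is small compared with $\alpha^2$. This is the smallness condition of \cite{GHV}, and it is uniform in the incompressible limit. Proposition \ref{prop:blow} shows that the probability can be less than one for arbitrarily small data.

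In \cite{GHV} the noise is removed by dividing $\vu$ by $\exp(\alpha W-\alpha^2t/2)$, which leaves an exponentially small factor in front of the nonlinearity. This argument breaks down for \eqref{P1}, \eqref{P2}, for the following reasons:
\begin{itemize}
\item The same substitution puts an exponentially \emph{large} factor in front of the pressure. The symmetrizer of the new system has unbounded variation in time.
\item White noise is in parametric resonance with sound waves of every frequency. This competes with the stabilizing effect of the It\^o integral.
\item The mean energy of the linearized system increases. Only moments of small order can decay.
\item For an energy shared equally by density and velocity, as in a travelling wave, the drift of its logarithm vanishes. Thus there is no damping at hand to absorb the loss of a derivative in a quasilinear problem.
\end{itemize}

We keep the noise in the equations and follow the approach of \cite{BFH}: the system is symmetrized by means of the sound speed, differentiated in the space variables only, and localized by cut-off operators and stopping times. This gives the maximal solution in Section \ref{sec:appr}. In Section \ref{sec:lin} we show that each single acoustic mode has a negative Lyapunov exponent. Here we use the formula of Khasminskii \cite{Kh}; the stability of a single oscillator with random damping is a classical subject, see Kozin and Prodromou \cite{KP}. The main new step is Lemma \ref{lem:crit}. We correct a small power of the energy by a cross term of the kind introduced by Shizuta and Kawashima \cite{SK}, with a coefficient for which the leading part of the drift is minus a perfect square. As a result, the highest order norm grows as slowly as we wish, and the linear flow decays with an arbitrarily small loss of derivatives.

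The main result is proved in Section \ref{sec:proof}. Decay of a low norm is played against slow growth of a high norm, in the spirit of Klainerman \cite{Kl}. General data are brought close to equilibrium by Girsanov's theorem and the strong friction limit, for which we refer to Coulombel and Goudon \cite{CG} in the deterministic case.

\section{Preliminaries and main result}\label{sec:prel}

\subsection{Analytic framework}

We write $\langle k\rangle=(1+|k|^2)^{1/2}$ and $J^m=(1-\Delta)^{m/2}$ for $m\in\R$. The scalar product of $H^m=W^{m,2}(\tor)$ is $(f,h)_m=\int J^mf\cdot J^mh\dx$, and $\|\cdot\|_m$ is its norm. In particular, $\|\cdot\|_0$ is the $L^2$-norm. The norms of $L^\infty$ and $W^{1,\infty}$ are $\|\cdot\|_\infty$ and $\|\cdot\|_{1,\infty}$. The mean of $f$ is $\overline f$, and $(-\Delta)^{-1}$ is set to zero on constants.

Besides interpolation and the embedding $H^m\hookrightarrow L^\infty$ for $m>\frac N2$, we use three standard estimates, see \cite{KaPo} and \cite[Chapter 2]{BCD}.
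\begin{enumerate}
\item For $m\ge1$,
\begin{equation}\label{E1}
\|J^m(fh)-fJ^mh\|_0\le C\big(\|\nabla f\|_\infty\|h\|_{m-1}+\|f\|_m\|h\|_\infty\big).
\end{equation}
\item For $m\ge0$,
\begin{equation}\label{E2}
\|f\nabla h\|_m\le C\big(\|f\|_\infty\|h\|_{m+1}+\|h\|_\infty\|f\|_{m+1}\big).
\end{equation}
\item Let $G$ be smooth on a compact interval containing $0$ and the range of $f$, and let $G(0)=0$. For $m\ge 0$,
\begin{equation}\label{E3}
\|G(f)\|_m\le C\|f\|_m,
\end{equation}
where $C$ depends on the interval and on bounds for finitely many derivatives of $G$ on it.
\end{enumerate}

\subsection{Stochastic framework}

The Wiener process $W$ is defined on a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\p)$ satisfying the usual conditions, and stochastic integrals are understood in the It\^o sense. We set
\[
\EE(t)=\exp\big(W(t)-t/2\big).
\]
If $\D Y=y\dt+\D M$ with a continuous local martingale $M$, we call $\DD Y=y$ the \emph{drift} of $Y$. If $Y\geq 0$, $Y(0)$ is deterministic and $\DD Y\le0$ up to a stopping time $\tau$, then $Y(\cdot\wedge\tau)$ is a supermartingale. In particular,
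\begin{equation}\label{max}
\p\Big(\sup_{t\ge0}Y(t\wedge\tau)\ge K\Big)\le \frac{Y(0)}{K},\qquad K>0.
\end{equation}

\subsection{Main result}

\begin{Definition}[Maximal smooth solution]\label{def:sol}
A triplet $(\vr,\vu,\mt)$ is a maximal smooth solution to \eqref{P1}--\eqref{P4} provided
\begin{itemize}
\item $\mt$ is a stopping time with values in $(0,\infty]$;
\item $(\vr,\vu)$ is an adapted process on $[0,\mt)$ with $\vr>0$, whose paths are continuous in $H^m$ for every $m$;
\item \eqref{P1}, \eqref{P2} hold in the time integrated form on $[0,\mt)$, with the initial value $(\vr_0,\vu_0)$;
\item on the set $[\mt<\infty]$ we have
\begin{equation}\label{crit}
\sup_{t<\mt}\Big(\|\vr(t)\|_{1,\infty}+\|1/\vr(t)\|_\infty+\|\vu(t)\|_{1,\infty}\Big)=\infty .
\end{equation}
\end{itemize}
\end{Definition}

Such a solution exists and is unique, see Theorem \ref{thm:loc}. We can now state our main result.

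\begin{Theorem}\label{thm:main}
Assume \eqref{P3}, \eqref{P4}, and let $(\vr,\vu,\mt)$ be the maximal smooth solution.

{\bf (i)} Let $s>\frac N2+1$ and $\ep_*>0$. There are constants $C,\lambda>0$, depending only on $N$, $s$, $p$ and $\ep_*$, with the following property. Suppose that $0<\Ma\,\alpha^2\le\ep_*$ and set
\[
\delta=\frac1{\alpha^2}\Big(\frac{\|\vr_0-1\|_s}{\Ma}+\|\vu_0\|_s\Big).
\]
Then, with probability at least $1-C\delta^\lambda$, we have $\mt=\infty$ and
\begin{equation}\label{decay}
\frac{\|\vr(t)-1\|_{1,\infty}}{\Ma}+\|\vu(t)\|_{1,\infty}\le C\alpha^2\delta^{1/2}e^{-\lambda\alpha^2t}\quad\text{for all } t\ge0 .
\end{equation}

{\bf (ii)} Let $\Ma>0$, $\alpha\ne0$ and the data be arbitrary. Then, with positive probability, $\mt=\infty$ and $(\vr,\vu)(t)\to(1,0)$ in $W^{1,\infty}$ at an exponential rate.
\end{Theorem}

\begin{Remark}
Part (i) covers two regimes. For fixed $\Ma$ and any $\alpha\neq0$, the probability of global smoothness tends to one as the data approach the state at rest. If instead $((\vr_0-1)/\Ma,\vu_0)$ ranges over a ball of $H^s$ of any radius $R$, the probability is at least $1-C(R/\alpha^2)^\lambda$ for all $\Ma\le\alpha^{-2}$. The condition on $s$ is that of the classical local existence theory.
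\end{Remark}

\begin{Remark}
Without noise, neither small data nor a low Mach number rule out shocks. For $p=\vr^\gamma/\gamma$, $\gamma>1$, the velocity of a simple plane wave solves
\[
\partial_tu+\Big(\mathrm{const}+\frac{\gamma+1}{2}u\Big)\partial_{x_1}u=0 .
\]
Every nonconstant periodic wave of this kind therefore breaks, at a time independent of $\Ma$.
\end{Remark}

\begin{Remark}
For large data and a fixed Mach number we obtain a positive probability only. We do not claim that it tends to one as $\alpha\to\infty$.
\end{Remark}

Global smoothness does not hold almost surely, however small the data are. In the following statement we identify $\tor$ with $[-\pi,\pi)^N$.

\begin{Proposition}\label{prop:blow}
Suppose in addition that $p$ is convex, that $(\vr_0,\vu_0)=(1,0)$ for $|x|\ge1$, and that $\int\vr_0\vu_0\cdot x\dx>0$. Then $\p(\mt<\infty)>0$.
\end{Proposition}

\subsection{Rewriting the equations as a symmetric hyperbolic system}\label{subsec:sym}

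Set $\ep=\Ma\,\alpha^2$. We take $\alpha^2t$ as the new time, $\vu/\alpha^2$ as the new velocity and $\alpha W(\cdot/\alpha^2)$ as the new Wiener process, and we keep the old names. This turns \eqref{P1}, \eqref{P2} into the same system with $\Ma=\ep$ and $\alpha=1$, and it leaves $\delta$ unchanged. \emph{From now on we assume $\Ma=\ep$ and $\alpha=1$.}

As in \cite{BFH}, we replace the density by a variable built from the sound speed. Let
\[
\Phi(\vr)=\int_1^\vr\frac{\sqrt{p'(z)}}{z}\,\D z,\qquad c(\Phi(\vr))=\sqrt{p'(\vr)},\qquad r=\frac{\Phi(\vr)}{\ep},\qquad g(r)=\frac{c(\ep r)-1}{\ep}.
\]
Note that $g(0)=0$. The density has no martingale part. Hence, as long as $\vr>0$, the system is equivalent to
\begin{equation}\label{S}
\D U+\big[\ep^{-1}\LL U+\NN(U)\big]\dt=\Pi U\,\D W,\qquad U=(r,\vu),
\end{equation}
where $\Pi U=(0,\vu)$ and
\[
\LL U=(\Div\vu,\nabla r),\qquad \NN(U)=\big(\vu\cdot\nabla r+g(r)\Div\vu,\ \vu\cdot\nabla\vu+g(r)\nabla r\big).
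\]
The operator $\LL$ is skew-symmetric in every $H^m$.

If $r$ takes values in a fixed compact subset of the domain of $g$, then
\begin{align}
|(\NN(U),U)_m|&\le C\big(\|\nabla\vu\|_\infty\|U\|_m^2+\|\nabla r\|_\infty\|r\|_m\|\vu\|_m\big),&& m\ge1,\label{N1}\\
\|\NN(U)\|_m&\le C\|U\|_\infty\|U\|_{m+1},&& m\ge0.\label{N2}
\end{align}
Indeed, the principal terms in \eqref{N1} are
\[
\int(\vu\cdot\nabla J^mU)\cdot J^mU\dx=-\frac12\int\Div\vu\,|J^mU|^2\dx
\]
and
\[
\int g(r)\Div(J^mr\,J^m\vu)\dx=-\int g'(r)\nabla r\cdot J^m\vu\,J^mr\dx,
\]
while the commutators are bounded by \eqref{E1} and \eqref{E3}. Estimate \eqref{N2} follows from \eqref{E2} and \eqref{E3}. Since $g^{(j)}(r)=\ep^{j-1}c^{(j)}(\ep r)$ for $j\geq1$, the constants are uniform in $\ep\in(0,\ep_*]$ if $\|r\|_\infty\le\eta$ and $\eta=\eta(p,\ep_*)>0$ is small.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

The nonlinearity in \eqref{S} will be treated as a source in the linear system
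\begin{equation}\label{L}
\D V+\ep^{-1}\LL V\dt=F\dt+\Pi V\,\D W .
\end{equation}
We work in the class $\mathcal X$ of smooth fields $V=(r,\vu)$ with $\overline r=0$, and we write $U^\sharp=(r-\overline r,\vu)$ for the projection onto $\mathcal X$. The proof has four steps:
\begin{itemize}
\item small moments of each Fourier mode of \eqref{L} with $F=0$ decay at a uniform exponential rate;
\item the moment of order $2\beta$ of the energy norm grows at a rate of order $\beta^2$, up to terms of lower order;
\item these two facts give decay of the linear flow with a small loss of derivatives, which is enough to close a bootstrap for small solutions of \eqref{S};
\item under an equivalent probability measure, the noise contains a strong friction, which drives any solution into the range of the small data result.
\end{itemize}

\section{The approximated system}\label{sec:appr}

In this section $\ep$ is fixed. We prove the following local result by the cut-off method of \cite{Kim,BFH}. It is close to the results of \cite{BM,KTW}, and we include the proof to have it in the form needed here.

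\begin{Theorem}\label{thm:loc}
Under \eqref{P3}, \eqref{P4} there is a unique maximal smooth solution.
\end{Theorem}

\subsection{The Galerkin approximation}

Suppose for the moment that $g$ is smooth on the whole of $\R$, with $g(0)=0$. Let $\varphi\in C_c^\infty([0,\infty);[0,1])$ and consider
\begin{equation}\label{A1}
\D U+\big[\ep^{-1}\LL U+\varphi(\|U\|_{1,\infty})\NN(U)\big]\dt=\Pi U\,\D W,\qquad U(0)=U_0 .
\end{equation}
Let $P_n$ be the projection onto the frequencies $|k|\le n$. Replacing $\NN$ by $P_n\NN$ and $U_0$ by $P_nU_0$, we get a finite-dimensional equation with locally Lipschitz coefficients. By \eqref{N1}, its solution satisfies $\DD\|U_n\|_m^2\le C_m\|U_n\|_m^2$ for all $m\ge1$. Hence $U_n$ is global and, by \eqref{max},
\begin{equation}\label{A2}
\p\Big(\sup_{[0,T]}\|U_n\|_m^2\ge K\Big)\le e^{C_mT}\|U_0\|_m^2/K .
\end{equation}

Let $m>\frac N2+1$, $n'\ge n$ and $Z=U_n-U_{n'}$. Stop when $\|U_n\|^2_{m+2}$ or $\|U_{n'}\|^2_{m+2}$ reaches $K$. Up to this time, removing $P_n$ and $P_{n'}$ from the nonlinear terms costs at most $C_K/n$ in $H^m$, and the two cut-off factors differ by at most $C\|Z\|_m$. The computation leading to \eqref{N1} also gives
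\[
|(\NN(U_n)-\NN(U_{n'}),Z)_m|\le C_K\|Z\|_m^2 .
\]
Thus $\DD\|Z\|_m^2\le C_K(\|Z\|_m^2+n^{-2})$, and $\|Z(0)\|_m\le C/n$. By \eqref{max} and \eqref{A2}, the sequence $U_n$ is Cauchy in probability in $C([0,T];H^m)$ for all $T$ and $m$. Its limit is a global adapted solution of \eqref{A1}.

\subsection{Pathwise uniqueness and the maximal solution}

For a solution of \eqref{S}, let $\mt_R$ be the first time at which the sum of the norms in \eqref{crit} reaches $R$. Until the smaller of these times, the difference $Z$ of two solutions satisfies $\DD\|Z\|_0^2\le C_R\|Z\|_0^2$. So $Z=0$ up to that time if the data agree.

Given a large $R$, extend $g$ smoothly from the interval corresponding to $1/R\le\vr\le R$ to the real line, and take $\varphi=1$ on a sufficiently long interval. Then the solution of \eqref{A1} solves \eqref{S} up to $\mt_R$. By uniqueness these solutions extend each other. They define a maximal smooth solution with $\mt=\sup_R\mt_R$, and it is the only one. This proves Theorem \ref{thm:loc}.

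By construction, the solution is a measurable function of the data and of the path of $W$. Together with uniqueness, this gives the Markov property at deterministic times.

\section{The linearized system}\label{sec:lin}

Throughout this section $0<\ep\le\ep_*$, and the constants do not depend on $\ep$.

\subsection{A single acoustic mode}

For $\kappa>0$, let $M_\kappa(t)$ be the fundamental matrix of
\begin{equation}\label{osc}
\D x=\kappa y\dt,\qquad\D y=-\kappa x\dt+y\,\D W .
\end{equation}
It\^o's formula gives $\det M_\kappa=\EE$.

\begin{Proposition}\label{prop:mode}
There are $q\in(0,\frac12]$, $\omega_0>0$ and $C$ such that
\begin{equation}\label{M1}
\E|M_\kappa(t)|^q\le Ce^{-\omega_0t}\quad\text{for all } t\ge0,\ \kappa\ge1/\ep_* .
\end{equation}
Moreover, $\sup_{t\le1}(|M_\kappa(t)|+|M_\kappa(t)^{-1}|)$ has moments of all orders, bounded uniformly in $\kappa$.
\end{Proposition}

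\begin{proof}
Write $(x,y)=e^{\ell}(\cos\theta,\sin\theta)$ with $\ell(0)=0$. Then
\begin{align*}
\D\ell&=f(\theta)\dt+\sin^2\theta\,\D W,\qquad f(\theta)=\tfrac12\sin^2\theta-\sin^4\theta,\\
\D\theta&=-(\kappa+\sin^3\theta\cos\theta)\dt+\sin\theta\cos\theta\,\D W .
\end{align*}
The coefficients in the first equation are bounded independently of $\kappa$. Hence $\sup_{t\le T}|\ell(t)|$ has all exponential moments, uniformly in $\kappa$ and $\theta(0)$. Since $|M_\kappa^{-1}|=|M_\kappa|/\EE$, the last assertion follows. The angle is a diffusion on $\R/\pi\mathbb Z$ with the generator
\[
\mathcal A=\tfrac12\sin^2\theta\cos^2\theta\,\partial_\theta^2-(\kappa+\sin^3\theta\cos\theta)\,\partial_\theta .
\]

\emph{Step 1: $\int f\,\D\mu<0$ for every invariant probability measure $\mu$ of the angle.}
The drift does not vanish at the zeros of the diffusion coefficient. By H\"ormander's theorem \cite{Hor}, $\mathcal A^*$ is hypoelliptic, so $\mu$ has a smooth density $\phi\ge0$. Integrating $\mathcal A^*\phi=0$ once, we find a constant $\jmath$ such that
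\begin{equation}\label{FP}
\tfrac12(\sin^2\theta\cos^2\theta\,\phi)'+(\kappa+\sin^3\theta\cos\theta)\phi
=\tfrac12\cos^2\theta\,(\sin^2\theta\,\phi)'+\kappa\phi=\jmath .
\end{equation}
In particular, $\jmath=\kappa\phi(0)\ge0$. Let $\chi=\phi-\jmath/\kappa$ and $e(\theta)=\exp(2\kappa(\tan\theta-\cot\theta))$. On each of the intervals $(-\frac\pi2,0)$ and $(0,\frac\pi2)$, equation \eqref{FP} reads
\[
\big(e\,\sin^2\theta\,\chi\big)'=-\frac{2\jmath}{\kappa}\,e\,\sin\theta\cos\theta ,
\]
and $e$ tends to zero at the left end point. If $\jmath=0$, we get $\phi=0$, which is impossible. Hence $\jmath>0$ and
\begin{equation}\label{sign}
\chi(\theta)\tan\theta<0\quad\text{for } 0<|\theta|<\tfrac\pi2 .
\end{equation}

Next, a direct computation gives $\mathcal A\log\cos\theta=\kappa\tan\theta-f$. For $0<z<\frac\pi2$, integration by parts and \eqref{FP} yield
\[
\int_{-z}^z\phi\,\mathcal A\log\cos\theta\,\D\theta=\Big[-\tfrac12\sin^3\theta\cos\theta\,\phi-\jmath\log\cos\theta\Big]_{-z}^z,
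\]
which tends to zero as $z\to\frac\pi2$. Since $\tan\theta$ is odd, we conclude from \eqref{sign} that
\[
\int f\,\D\mu=\kappa\lim_{z\to\pi/2}\int_{-z}^z\chi\tan\theta\,\D\theta<0 .
\]

\emph{Step 2: there is $T_0$ such that for every $\kappa\ge1/\ep_*$ and some $t_\kappa\in[1,T_0]$,}
\begin{equation}\label{step}
\sup_{\theta(0)}\E\,\ell(t_\kappa)\le-1 .
\end{equation}
We have $\E\ell(t)=\E\int_0^tf(\theta)\,\D t'$. For fixed $\kappa$, any weak limit as $t\to\infty$ of time averaged laws of the angle is invariant, even if the starting point varies with $t$. So Step 1 implies
\[
\limsup_{t\to\infty}\ \sup_{\theta(0)}\ \frac1t\,\E\ell(t)<0 ,
\]
and $\sup_{\theta(0)}\E\ell(t)\le-2$ for some $t\ge1$. As $\E\ell(t)$ is continuous in $(\kappa,\theta(0))$, \eqref{step} holds with this $t$ in a neighbourhood of $\kappa$. By compactness it remains to treat large $\kappa$.

The mean of $f$ over the circle is $-\frac18$. Let $f_1$ be a periodic primitive of $f+\frac18$. Then $\mathcal Af_1=-\kappa(f+\frac18)+O(1)$, and It\^o's formula for $f_1(\theta)$ gives
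\[
\E\ell(t)=-\frac t8+O\Big(\frac{1+t}{\kappa}\Big).
\]
Hence $t_\kappa=16$ works for all large $\kappa$.

\emph{Step 3.}
For $q\le\frac12$ we have $e^{q\ell}\le1+q\ell+Cq^2e^{|\ell|}$. By \eqref{step},
\[
\E e^{q\ell(t_\kappa)}\le1-q+Cq^2\le1-q/2
\]
if $q$ is small, uniformly in $\kappa$ and $\theta(0)$. The Markov property now gives $\E e^{q\ell(t)}\le Ce^{-\omega_0t}$. Applying this to the two columns of $M_\kappa$, we obtain \eqref{M1}.
\end{proof}

\subsection{The critical energy estimate}

Proposition \ref{prop:mode} does not control a sum over infinitely many modes, because the exponent $q$ is smaller than one. The next lemma does. In view of the application to \eqref{S}, we allow for a source term.

Let $V=(r,\vu)$ be an $\mathcal X$-valued solution of \eqref{L}. For $m\in\R$, $h>0$ and $0<\beta\le\min\{\frac12,2/\ep_*\}$, we set
\[
H=\|V\|_m^2+h^2,\qquad X=\big(\nabla(-\Delta)^{-1}r,\vu\big)_m,\qquad\Psi=H^\beta+\frac{\beta\ep}{2}XH^{\beta-1}.
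\]
As $|X|\le\|r\|_m\|\vu\|_m\le H/2$, we have
\begin{equation}\label{equiv}
\tfrac12H^\beta\le\Psi\le\tfrac32H^\beta .
\end{equation}

\begin{Lemma}\label{lem:crit}
There is $C=C(\ep_*)$ such that
\begin{equation}\label{key}
\DD\Psi\le2\beta^2H^\beta+C\beta H^{\beta-1}\Big(h^2+|X|+|(F,V)_m|+\|F\|_{m-1}\|V\|_m\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $A=\|r\|_m^2$ and $B=\|\vu\|_m^2$. It\^o's formula gives
\begin{align*}
\D H&=\big(B+2(F,V)_m\big)\dt+2B\,\D W,\\
\D X&=\big(\ep^{-1}(B'-A)+G\big)\dt+X\,\D W .
\end{align*}
Here $B'=((-\Delta)^{-1}\Div\vu,\Div\vu)_m\le B$. The term $G$ collects the contributions of $F$ and satisfies $|G|\le C\|F\|_{m-1}\|V\|_m$. With $\zeta=B/H\in[0,1]$ we obtain
\[
\DD H^\beta=\beta H^\beta\big(\zeta-2\zeta^2+2\beta\zeta^2\big)+2\beta H^{\beta-1}(F,V)_m
\]
and
\begin{align*}
\DD\big(XH^{\beta-1}\big)&=H^{\beta-1}\big(\ep^{-1}(B'-A)+G\big)\\
&\quad+(\beta-1)XH^{\beta-1}\Big(3\zeta+2(\beta-2)\zeta^2+\frac{2(F,V)_m}{H}\Big)\\
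&\le H^{\beta-1}\Big(\ep^{-1}(B-A)+|G|+7|X|+|(F,V)_m|\Big).
\end{align*}
Since $A=H-B-h^2$, we have
\[
\frac{B-A}{2H}=\zeta-\frac12+\frac{h^2}{2H}.
\]
We multiply the estimate for $XH^{\beta-1}$ by $\beta\ep/2$ and add it to the identity for $H^\beta$. The terms which are not accounted for on the right-hand side of \eqref{key} add up to $\beta H^\beta$ times
\[
\zeta-2\zeta^2+\zeta-\frac12=-2\Big(\zeta-\frac12\Big)^2\le0 .\qedhere
\]
\end{proof}

\subsection{Decay with a small loss of derivatives}

Let $S(t,t')$, $t\ge t'$, be the solution operator of \eqref{L} on $\mathcal X$ with $F=0$. It is a Fourier multiplier with a matrix symbol $S_k(t,t')$, which we now describe.

For $k\ne0$, the pair $(\hat r(k),-i\hat\vu(k)\cdot k/|k|)$ solves \eqref{osc} with $\kappa=|k|/\ep\geq 1/\ep_*$. So it is multiplied by $M_\kappa(t)M_\kappa(t')^{-1}$. The component of $\hat\vu(k)$ orthogonal to $k$, as well as $\hat\vu(0)$, is multiplied by $\EE(t)/\EE(t')$.

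We have $\E\,\EE(t)^q=e^{-q(1-q)t/2}$. After decreasing $\omega_0$, Proposition \ref{prop:mode} therefore gives
\begin{equation}\label{Sk}
\E|S_k(t,0)|^q\le Ce^{-\omega_0t}\quad\text{for all } k .
\end{equation}
For integers $n\ge j\geq 0$, the operator $S(n,j)$ is independent of $\mathfrak F_j$ and has the law of $S(n-j,0)$. Solutions of \eqref{L} obey, mode by mode, the pathwise formula
\begin{equation}\label{duh}
V(t)=S(t,t_0)V(t_0)+\int_{t_0}^tS(t,t')F(t')\,\D t' .
\end{equation}

\begin{Proposition}\label{prop:lin}
Let $a>0$.

{\bf (i)} The random variables
\[
\Gamma_j=\sup_k\ \sup_{j\le t'\le t\le j+1}\langle k\rangle^{-a}|S_k(t,t')|,\qquad j=0,1,\dots,
\]
satisfy $\E\Gamma_j\le C$.

{\bf (ii)} There are $\beta_0\in(0,1)$, $\omega>0$ and $C$ such that, for every deterministic $V\in\mathcal X$, all $m\in\R$ and all integers $n\ge0$,
\begin{equation}\label{lindec}
\E\|S(n,0)V\|_m^{\beta_0}\le Ce^{-\omega n}\|V\|_{m+a}^{\beta_0}.
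\end{equation}
\end{Proposition}

\begin{proof}
(i) Take $l>\max\{1,N/a\}$. By the last assertion of Proposition \ref{prop:mode}, we have $\E\Gamma_j^l\le C\sum_k\langle k\rangle^{-al}<\infty$.

(ii) Let $K=\exp(\omega_0n/(2N))$, and split $V=V^\flat+V^\natural$ into the frequencies $|k|\le K$ and $|k|>K$. By \eqref{Sk},
\[
\E\max_{|k|\le K}|S_k(n,0)|^q\le CK^Ne^{-\omega_0n}=Ce^{-\omega_0n/2}.
\]
For $2\beta\le q$, Jensen's inequality yields
\begin{equation}\label{low}
\E\|S(n,0)V^\flat\|_m^{2\beta}\le Ce^{-\beta\omega_0n/q}\|V\|_m^{2\beta}.
\end{equation}

We apply Lemma \ref{lem:crit} to $S(t,0)V^\natural$. In this case $F=0$ and $|X|\le H/K$. By \eqref{equiv},
\[
\DD\Psi\le\big(4\beta^2+C\beta/K\big)\Psi+Ch^{2\beta}.
\]
We localize, take expectations, apply Gronwall's lemma and let $h\to0$. Since $n/K$ is bounded,
\[
\E\|S(n,0)V^\natural\|_m^{2\beta}\le Ce^{4\beta^2n}\|V^\natural\|_m^{2\beta}\le Ce^{4\beta^2n}K^{-2a\beta}\|V\|_{m+a}^{2\beta}.
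\]
Now fix $\beta$ so small that also $4\beta\le a\omega_0/(2N)$. Then $e^{4\beta^2n}\le K^{a\beta}$, so the last expression is at most $CK^{-a\beta}\|V\|^{2\beta}_{m+a}$. Together with \eqref{low} this gives \eqref{lindec} with $\beta_0=2\beta$.
\end{proof}

\section{Proof of the main result, Theorem \ref{thm:main}}\label{sec:proof}

We first prove part (i), in Subsections \ref{sub:stop}--\ref{sub:low}. There the constants depend only on $N,s,p,\ep_*$. We may assume that $\delta>0$ is as small as we need, since the statement is trivial for $\delta=0$ and void if $C\delta^\lambda\ge1$. Part (ii) is deduced in Subsection \ref{sub:gen}.

\subsection{The stopping time}\label{sub:stop}

We fix the parameters in the following order. Let
\[
\nu=\frac{s-\frac N2-1}{3s}\in(0,1),\qquad s_0=\frac N2+1+\nu s,\qquad a=\frac{\nu s}{3},
\]
so that $s_0+3a=(1-\nu)s$. Take $\beta_0$ and $\omega$ from Proposition \ref{prop:lin}, and set
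\[
b=\frac{\omega}{4\beta_0},\qquad\vartheta=\frac{\nu b}{2}.
\]

The process $V=U^\sharp$ solves \eqref{L} with $F=-\NN(U)^\sharp$. By \eqref{E3}, $\|U(0)\|_s\le C\delta$. Let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{boot}
\|U(t)\|_{1,\infty}<\eta,\qquad\|V(t)\|_s<\delta^{1/2}e^{\vartheta t},\qquad\|V(t)\|_0<\delta^{3/4}e^{-bt}
\end{equation}
fails, where $\eta$ is as in Subsection \ref{subsec:sym}. All three hold at $t=0$. By the first one and \eqref{crit}, we have $\tau<\mt$ whenever $\mt<\infty$. It is therefore enough to estimate $\p(\tau<\infty)$. On this event, one of the inequalities \eqref{boot} becomes an equality at $t=\tau$.

Let $t\le\tau$. We have $\vr=1+\ep r+O(\ep^2r^2)$ and $\overline\vr=1$. Hence $|\overline r|\le C\ep_*\eta\|r\|_0\le\frac12\|r\|_0$, after decreasing $\eta$ if necessary. Consequently,
\begin{equation}\label{mean}
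\|U\|_m\le2\|V\|_m\quad\text{for all } m\ge0 .
\end{equation}
By interpolation and \eqref{boot},
\begin{equation}\label{lip}
\|U\|_{1,\infty}\le C\|V\|_{s_0}\le C\|V\|_0^{\nu}\|V\|_s^{1-\nu}\le C\delta^{1/2}e^{-\vartheta t}.
\end{equation}
Thus the first inequality in \eqref{boot} is still strict at $\tau$. Similarly, by \eqref{N2},
\begin{equation}\label{src}
\|F\|_{3a}\le C\|V\|_{s_0-1}\|V\|_{1+3a}\le C\|V\|_0^{1+\nu}\|V\|_s^{1-\nu}\le C\delta^{5/4}e^{-(b+\vartheta)t}.
\end{equation}

\subsection{Slow growth of the highest order norm}

We use Lemma \ref{lem:crit} with $m=s$, $h=\delta^{3/4}$, and an exponent $\beta$ to be chosen. Let $t\le\tau$. Removing the mean of $r$ changes $(\NN(U),U)_s$ by at most $\|\NN(U)\|_0\|U\|_0$. So \eqref{N1}, \eqref{N2}, \eqref{mean} and \eqref{lip} imply
\[
|(F,V)_s|+\|F\|_{s-1}\|V\|_s\le C\delta^{1/2}H .
\]
The cross term is of lower order. As $\|V\|_0\le h$, Young's inequality gives
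\[
|X|\le C\|V\|_{s-1}\|V\|_s\le C\|V\|_0^{1/s}\|V\|_s^{2-1/s}\le\beta H+C_\beta h^2 .
\]
Since $h^2H^{\beta-1}\le h^{2\beta}$, it follows from \eqref{equiv} and \eqref{key} that
\[
\DD\Psi\le C_1\beta\big(\beta+\delta^{1/2}\big)\Psi+C_\beta h^{2\beta},
\]
where $C_1$ is independent of $\beta$ and $\delta$. We fix $\beta$ with $C_1\beta\le\vartheta$, and we assume $C_1\delta^{1/2}\le\vartheta$. Then
\[
Y(t)=e^{-2\beta\vartheta t}\Big(\Psi(t)+\frac{C_\beta h^{2\beta}}{2\beta\vartheta}\Big)
\]
has a nonpositive drift up to $\tau$, and $Y(0)\le C\delta^{3\beta/2}$. If the second inequality in \eqref{boot} becomes an equality at $\tau$, then $Y(\tau)\ge\frac12\delta^\beta$. Hence, by \eqref{max},
\begin{equation}\label{high}
\p\big(\tau<\infty,\ \|V(\tau)\|_s=\delta^{1/2}e^{\vartheta\tau}\big)\le C\delta^{\beta/2}.
\end{equation}

\subsection{Decay of the low norm}\label{sub:low}

Estimate \eqref{lindec} applies only to data which are independent of the future of the noise. For this reason we group the source into adapted blocks. Set $F(t)=0$ for $t>\tau$, and define
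\[
F_0=V(0),\qquad F_j=\int_{j-1}^jS(j,t)F(t)\dt,\quad j\ge1 .
\]
Each $F_j$ is $\mathfrak F_j$-measurable with values in $\mathcal X$. By \eqref{duh},
\begin{equation}\label{sum}
V(n)=\sum_{j=0}^nS(n,j)F_j\quad\text{for all integers } n\le\tau .
\end{equation}
Let
\[
D_j=\sup_{n\ge j}\ e^{2b(n-j)}\frac{\|S(n,j)F_j\|_a}{\|F_j\|_{2a}},
\]
with $D_j=0$ if $F_j=0$. We condition on $\mathfrak F_j$ and use \eqref{lindec}. As $2b\beta_0=\omega/2$,
\[
\E D_j^{\beta_0}\le C\sum_{n\ge0}e^{(2b\beta_0-\omega)n}\le C .
\]
By Chebyshev's inequality and Proposition \ref{prop:lin}(i), the event
\[
\Omega_0=\big[\,D_j+\Gamma_j\le\delta^{-1/20}e^{\vartheta j/8}\ \text{ for all } j\ge0\,\big]
\]
satisfies
\begin{equation}\label{good}
\p(\Omega\setminus\Omega_0)\le C\sum_{j\ge0}\big(\delta^{1/20}e^{-\vartheta j/8}\big)^{\beta_0}\le C\delta^{\beta_0/20}.
\end{equation}

We now argue pathwise on $\Omega_0$. For $j\ge1$, estimate \eqref{src} gives $\|F_j\|_{2a}\le C\Gamma_{j-1}\delta^{5/4}e^{-(b+\vartheta)j}$. Together with $\|F_0\|_{2a}\le C\delta$, this shows that
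\[
\|F_j\|_{2a}\le C\delta\,e^{-(b+7\vartheta/8)j}\quad\text{for all } j\ge0 .
\]
Since $\vartheta<b$, formula \eqref{sum} yields
\[
\|V(n)\|_a\le C\delta^{19/20}\sum_{j=0}^ne^{-2b(n-j)}e^{-(b+3\vartheta/4)j}\le C\delta^{19/20}e^{-(b+3\vartheta/4)n}
\]
for $n\le\tau$. Finally, if $t\in[n,n+1]$ and $t\le\tau$, then \eqref{duh} and \eqref{src} give
\[
\|V(t)\|_0\le\Gamma_n\Big(\|V(n)\|_a+\int_n^t\|F\|_a\,\D t'\Big)\le C\delta^{9/10}e^{-bt}.
\]
For small $\delta$, the third inequality in \eqref{boot} is therefore strict at $\tau$ on $\Omega_0$.

Combining this with \eqref{lip}, \eqref{high} and \eqref{good}, we arrive at
\[
\p(\tau<\infty)\le C\big(\delta^{\beta/2}+\delta^{\beta_0/20}\big).
\]
On $[\tau=\infty]$ the solution is global, and \eqref{lip} implies \eqref{decay}. This proves part (i) with $\lambda=\min\{\beta/2,\beta_0/20,\vartheta\}$.

\subsection{General initial data}\label{sub:gen}

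We turn to part (ii). Now $\ep$, the data and some $s>\frac N2+1$ are fixed, and the constants may depend on them. By part (i) with $\ep_*=\ep$, there is $\delta_0>0$ such that a solution starting from a state with
\begin{equation}\label{target}
\ep^{-1}\|\vr-1\|_s+\|\vu\|_s\le\delta_0
\end{equation}
is global and decays exponentially with probability at least $\frac12$. In view of the Markov property, it suffices to find $T$ such that, with positive probability, $\mt>T$ and \eqref{target} holds at time $T$.

Let $P=\ep^{-2}p$, and let $\vr^*$ solve
\[
\partial_t\vr^*=\Delta P(\vr^*),\qquad\vr^*(0)=\vr_0 .
\]
By the maximum principle, $\min\vr_0\le\vr^*\le\max\vr_0$, so the equation is uniformly parabolic. By the classical theory \cite{LSU}, $\vr^*$ is global and smooth, with all derivatives bounded uniformly in time. The energy inequality gives $\vr^*(t)\to1$ in $L^2$, and hence in every $H^m$. Fix $\Theta>0$ such that $\|\vr^*(\Theta)-1\|_s\le\ep\delta_0/4$.

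For a large parameter $\Lambda$ set
\[
T=\Lambda\Theta,\qquad\vr_\Lambda(t)=\vr^*(t/\Lambda),\qquad\widetilde W(t)=W(t)+\Lambda t .
\]
By Girsanov's theorem, $\widetilde W$ is a Wiener process on $[0,T]$ under a probability measure $\Q$ equivalent to $\p$. The force becomes $\vr\vu\,\D\widetilde W-\Lambda\vr\vu\dt$. In the rest of this subsection, drifts and expectations refer to $\Q$.

Let $m=s+2$. Choose $0<\delta_1\le\ep\delta_0/4$ so small that $\|\vr-\vr_\Lambda\|_{s+1}\le\delta_1$ implies $\vr\ge\frac12\min\vr_0$. Let $\sigma$ be the minimum of $T$ and the first time at which one of the following inequalities fails:
\begin{align}
\|\vr(t)-\vr_\Lambda(t)\|_{s+1}&<\delta_1,\label{B1}\\
Y_1(t):=\|\vu(t)\|_s^2+\Lambda\int_0^t\|\vu\|_s^2\,\D t'&<K_1,\label{B2}\\
Y_2(t):=\|U(t)\|_m^2+\Lambda\int_0^t\|\vu\|_m^2\,\D t'&<K_2 .\label{B3}
\end{align}
We shall choose first $K_1$, then $K_2$, and finally $\Lambda$. By \eqref{crit}, $\sigma<\mt$. By \eqref{B2} and the Cauchy--Schwarz inequality,
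\begin{equation}\label{L1}
\int_0^\sigma\|\vu\|_s\dt\le(\Theta K_1)^{1/2}.
\end{equation}

\emph{Step 1: the velocity.}
By \eqref{B1}, the pressure term satisfies $\|\ep^{-1}c(\ep r)\nabla r\|_s\le C_0$, where $C_0$ is independent of $K_1$, $K_2$ and $\Lambda$. Hence, up to $\sigma$,
\begin{equation}\label{vel}
\DD\|\vu\|_s^2\le-\big(2\Lambda-1-CK_1^{1/2}\big)\|\vu\|_s^2+2C_0\|\vu\|_s\le-\Lambda\|\vu\|_s^2+\frac{2C_0^2}{\Lambda},
\end{equation}
if $\Lambda$ is large in terms of $K_1$. So $Y_1+2C_0^2(T-t)/\Lambda$ has a nonpositive drift. With the choice $K_1=10(1+\|\vu_0\|_s^2+2C_0^2\Theta)$, \eqref{max} gives
\[
\Q\big(Y_1(\sigma)=K_1\big)\le\tfrac1{10}.
\]
Applying \eqref{vel} to $e^{\Lambda t}\|\vu\|_s^2$, we also obtain
\begin{equation}\label{velT}
\E\big[\mathbf 1_{[\sigma=T]}\|\vu(T)\|_s^2\big]\le e^{-\Lambda T}\|\vu_0\|_s^2+2C_0^2\Lambda^{-2}.
\end{equation}

\emph{Step 2: the highest order norm.}
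By \eqref{N1} and \eqref{B1}, for $\Lambda\geq2$,
\begin{align*}
\DD\|U\|_m^2&\le-(2\Lambda-1)\|\vu\|_m^2+C\big(\|\vu\|_s\|U\|_m^2+\|r\|_m\|\vu\|_m\big)\\
&\le-\Lambda\|\vu\|_m^2+C_2\big(\|\vu\|_s+\Lambda^{-1}\big)\|U\|_m^2,
\end{align*}
where $C_2$ is independent of $K_2$ and $\Lambda$. Therefore $Y_2\exp(-C_2\int_0^t(\|\vu\|_s+\Lambda^{-1})\,\D t')$ has a nonpositive drift. In view of \eqref{L1}, the choice
\[
K_2=10\big(1+\|U(0)\|_m^2\big)\exp\big(C_2(\Theta K_1)^{1/2}+C_2\Theta\big)
\]
gives $\Q(Y_2(\sigma)=K_2)\le\frac1{10}$.

\emph{Step 3: the density.}
The constants may now depend on $K_1$ and $K_2$, but not on $\Lambda$. The function $Z=\vr-\vr_\Lambda-\Lambda^{-1}\Div(\vr\vu)$ has zero mean and satisfies
\[
\D Z=\frac1\Lambda\Big[\Delta\big(P(\vr)-P(\vr_\Lambda)\big)+\Div\Div(\vr\vu\otimes\vu)\Big]\dt-\frac1\Lambda\Div(\vr\vu)\,\D\widetilde W .
\]
Let $Y_3=((-\Delta)^{-1}Z,Z)_0$. Up to $\sigma$, both $\|Z\|_0$ and $\|\vr\|_{1,\infty}$ are bounded. Since $(P(\vr)-P(\vr_\Lambda))(\vr-\vr_\Lambda)\ge0$, It\^o's formula yields
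\[
\DD Y_3\le C\big(\Lambda^{-2}\|\vu\|_s+\Lambda^{-1}\|\vu\|_s^2\big).
\]
By \eqref{B2} and \eqref{L1}, the integral of the right-hand side over $[0,\sigma]$ is at most $C\Lambda^{-2}$. Also $Y_3(0)\le C\Lambda^{-2}$. Hence
\[
\E\|(\vr-\vr_\Lambda)(\sigma)\|_{-1}^2\le C\Lambda^{-2}.
\]
On the other hand, $\|(\vr-\vr_\Lambda)(\sigma)\|_{s+2}\le C$ by \eqref{B3}. If \eqref{B1} becomes an equality at $\sigma$, interpolation bounds $\|(\vr-\vr_\Lambda)(\sigma)\|_{-1}$ from below by a positive constant independent of $\Lambda$. So this event has $\Q$-probability at most $C\Lambda^{-2}$.

By the three steps and \eqref{velT}, for large $\Lambda$ we have, with $\Q$-probability at least $\frac12$,
\[
\sigma=T,\qquad\|\vr(T)-\vr^*(\Theta)\|_s\le\ep\delta_0/4,\qquad\|\vu(T)\|_s\le\delta_0/2 .
\]
On this event $\mt>T$, and \eqref{target} holds at time $T$. As $\p$ and $\Q$ are equivalent, the proof of Theorem \ref{thm:main} is complete.

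\subsection{Blow-up with positive probability}

We finish with the proof of Proposition \ref{prop:blow}, which adapts the argument of Sideris \cite{Sid}.

We first check that disturbances travel with the sound speed of the state at rest. Let $\chi$ be smooth and nondecreasing, vanishing exactly on $(-\infty,1]$, and equal to $1$ on $[2,\infty)$. For $t\le\ep$, the function $\psi(t,x)=\chi(|x|-t/\ep)$ is smooth on $\tor$ and satisfies $\partial_t\psi+\ep^{-1}|\nabla\psi|=0$. Up to the time $\mt_R$ of Section \ref{sec:appr}, we have $|\NN(U)|\le C_R|U|$ pointwise. Therefore
\begin{align*}
\DD\int\psi|U|^2\dx&\le\int\Big(\partial_t\psi\,|U|^2+\frac2\ep\, r\,\vu\cdot\nabla\psi\Big)\dx+C_R\int\psi|U|^2\dx\\
&\le C_R\int\psi|U|^2\dx .
\end{align*}
The integral vanishes at $t=0$, and hence for all $t<\mt\wedge\ep$. For these times, $(\vr,\vu)=(1,0)$ if $|x|\ge2$.

Consequently, $I=\int\vr\vu\cdot x\dx$ satisfies
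\[
\D I=\int\Big(\vr|\vu|^2+\frac N{\ep^2}\big(p(\vr)-p(1)\big)\Big)\dx\dt+I\,\D W .
\]
The integral of the pressure term is nonnegative by Jensen's inequality, and $I^2\le4\int\vr|\vu|^2\dx$ by the Cauchy--Schwarz inequality. Thus $G=I/\EE$ is continuously differentiable, with $G(0)=I(0)>0$ and $G'\ge\frac14\EE G^2$. It follows that
\[
\int_0^{t}\EE\,\D t'\le\frac4{I(0)}\quad\text{for all } t<\mt\wedge\ep .
\]
So $\mt<\ep$ on the event $[\int_0^\ep\EE\dt>4/I(0)]$, which has positive probability. \qed

\end{document}
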